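\documentclass{amsart}
\usepackage{amssymb,amsmath,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\w}{\omega}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fX}{\mathfrak{X}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Primitive association schemes with a multiplicity four}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{05E30, 05C50}
\keywords{association scheme, small multiplicity, spherical representation, light tail, cyclotomic scheme}

\begin{abstract}
A symmetric association scheme is primitive if each of its nontrivial relations is connected. We classify the primitive symmetric association schemes with a multiplicity four. They are the scheme of the Petersen graph and the members of three infinite families of translation schemes, on $p$ or $p^2$ vertices with $p$ an odd prime. In particular, there are exactly three primitive $Q$-polynomial association schemes with first multiplicity four, which answers the primitive case of a question of Bannai and Zhao. The proof combines the entrywise square of the idempotent with a reduction of the spherical representation modulo a prime. It does not use a computer.
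\end{abstract}

\maketitle

\section{Introduction}

By a theorem of Bannai and Bannai \cite{BB}, a primitive symmetric association scheme with a multiplicity three has just four vertices. The study of multiplicity four goes back at least to 1997, when Bannai and Sali \cite{BS} determined the possible local structures under the additional assumption of Terwilliger's balanced set property. Bannai and Zhao \cite[\S 3]{BZ} raised the problem of multiplicity four again. They asked in particular for the (primitive) $Q$-polynomial schemes, and pointed out that without the $Q$-polynomial property there are infinitely many examples.

Here we find all primitive symmetric association schemes with a multiplicity four, with no further assumption (Theorem~\ref{thm:main}). They are the scheme of the Petersen graph, the cyclotomic schemes of valency four on $\F_p$ for primes $p\equiv1\pmod4$ and on $\F_{p^2}$ for primes $p\equiv3\pmod4$, and the schemes of the $p\times p$ toroidal grids for odd primes $p$.

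Our starting point is the method by which Van Dam, Koolen, and Park \cite{DKP} classified the partially metric schemes with a multiplicity three. They represent the vertices in the small eigenspace and show that its idempotent is a light tail. The squares of the cosines then satisfy an eigenvector equation too, and they confront the two equations with the fact that eigenvalues are algebraic integers. In our situation the idempotent is a light tail or has one constituent too many for that, but there is no distance partition along which cosines can be computed. We therefore apply the integrality condition at one prime at a time. Modulo a suitable prime the vertices become distinct points of a quadric, and this gives a relation whose eigenvalue is a unit at that prime. That is enough to deal with light tails. In the other cases we use that the vertices are critical points of a quartic form.

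Among related results, Yamazaki \cite{Y} classified the primitive symmetric schemes with a valency three, and Bannai and Zhao \cite{BZ} the symmetric schemes with a faithful representation in dimension three. Martin and Williford \cite{MW} proved that only finitely many $Q$-polynomial schemes have a given first multiplicity larger than two. The closest result that we know of is due to Zhao \cite{Z}, who used a computer search to list the $Q$-polynomial schemes with first multiplicity four that are partially metric with respect to the nearest neighbour relation.

Section~\ref{sec:tools} contains the definitions and tools, including a result of Blekherman \cite{Bl} on quartic forms, and Section~\ref{sec:examples} describes the schemes that occur. In Section~\ref{sec:primes} we carry out the reduction modulo a prime and settle the case of a light tail. The remaining cases are treated in Section~\ref{sec:two}, and the classification follows in Section~\ref{sec:main}.

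\section{Definitions and tools}\label{sec:tools}

\subsection{Association schemes}
All association schemes in this paper are symmetric; for the standard facts below, see \cite{BI} or \cite[Ch.~2]{BCN}. Let $(X,\mathcal R)$ be a scheme on $n$ vertices with relations $R_0,\dots,R_d$, relation matrices $A_i$, valencies $k_i$, and intersection numbers $p^h_{ij}$. We write $R_i(x)=\{z\mid(x,z)\in R_i\}$. The scheme is {\em primitive} if $R_0$ and $X\times X$ are the only equivalence relations that are unions of relations. Equivalently, the graph $R_i$ is connected for all $i\ne0$.

The Bose-Mesner algebra is spanned by the $A_i$, and is closed under the ordinary product and the entrywise product $\circ$. Let $E_0=\frac1nJ,E_1,\dots,E_d$ be its minimal idempotents. The rank $m_j$ of $E_j$ is its {\em multiplicity}. The entries of $\Omega_j=\frac n{m_j}E_j$ are the {\em cosines} of $E_j$. If $\w_i(j)$ is the cosine on $R_i$, then $k_i\w_i(j)$ is the eigenvalue of $A_i$ on $E_j$, so it is an algebraic integer. The cosines of all idempotents generate a totally real Galois number field $K$, whose Galois group permutes the $E_j$ and preserves their multiplicities.

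\subsection{The spherical representation}
Except in Section~\ref{sec:examples}, we assume throughout that $(X,\mathcal R)$ is primitive and that $E$ is a minimal idempotent with multiplicity four. We put $\Omega=\frac n4E$, denote the cosines of $E$ by $\w_i$ or $\w_{xy}$, and put $\theta_i=k_i\w_i$. The matrix $\Omega$ is the Gram matrix of unit vectors $\hat x\in\R^4$ $(x\in X)$, which form the {\em spherical representation} for $E$. They satisfy
\begin{equation}\label{eq:rep}
\sum_{z\in R_i(x)}\hat z=\theta_i\hat x,\qquad \sum_{z\in X}\hat z=0,\qquad \sum_{z\in X}\hat z\hat z^\top=\frac n4I.
\end{equation}
In the same way every $E_j$ has a spherical representation in $\R^{m_j}$.

\begin{lemma}\label{lem:basic}
If $x\ne y$, then $\hat x\ne\pm\hat y$. Moreover, $k_i\geq3$ for $i\ne0$, and $m_j\geq4$ for $j\ne0$.
\end{lemma}

\begin{proof}
The condition $\hat x=\pm\hat y$ defines an equivalence relation that is a union of relations and is not $X\times X$, so it is $R_0$. A connected graph with valency at most two has no eigenvalue with multiplicity four or more, so $k_i\geq3$. By primitivity the representation for $E_j$ is injective if $j\neq0$. Thus $m_j\leq2$ would give $k_i\leq2$. Finally, $m_j=3$ would give $n=4$ by \cite{BB}, whereas $n\geq5$.
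\end{proof}

\subsection{Constituents and light tails}
Let $\cS$ be the $9$-dimensional space of real symmetric $4\times4$ matrices with trace zero, with inner product $\ip U{U'}=\tr UU'$. For $u\in\R^4$ let $\phi(u)=uu^\top-\frac14|u|^2I$, so that $\ip{\phi(u)}U=u^\top Uu$ for $U\in\cS$. The matrices $\phi(\hat x)$ sum to zero, and their Gram matrix $\Phi$ lies in the Bose-Mesner algebra. Hence
\begin{equation}\label{eq:square}
\Phi=\Omega\circ\Omega-\tfrac14J=\sum_{j\in\mathcal J}\alpha_j\Omega_j
\end{equation}
for some set $\mathcal J$ of nonzero indices and positive numbers $\alpha_j\in K$. We call the $E_j$ with $j\in\mathcal J$ the {\em constituents}; $E$ itself may be one of them. The diagonal and the rank of $\Phi$ show that $\sum\alpha_j=\frac34$ and $\sum m_j\leq9$.

If there is only one constituent, then $E$ is called a {\em light tail}, following Juri\v si\'c, Terwilliger, and \v Zitnik \cite{JTZ}. (A somewhat weaker condition is used in \cite{DKP}.) Otherwise Lemma~\ref{lem:basic} shows that there are exactly two constituents, say $E_1$ and $E_2$, with $(m_1,m_2)=(4,4)$ or $(4,5)$. We call this pair the {\em type} of $E$.

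Let $\Psi:\R^X\to\cS$ send the basis vector for $x$ to $\phi(\hat x)$. Since $\Psi^\top\Psi=\Phi$, the operators $P_j=\frac{m_j}{n\alpha_j}\Psi E_j\Psi^\top$ $(j\in\mathcal J)$ are orthogonal projections of rank $m_j$ onto mutually orthogonal subspaces of $\cS$, and $P_j\Psi=\Psi E_j$. In particular, the Gram matrix of the $P_j\phi(\hat x)$ is $\alpha_j\Omega_j$. We define
\begin{equation}\label{eq:M}
M=\frac{12}n\Psi\Psi^\top=\sum_{j\in\mathcal J}\lambda_jP_j,\qquad\text{where }\lambda_j=\frac{12\alpha_j}{m_j}.
\end{equation}
For a symmetric operator $N$ on $\cS$, let $f_N$ be the quartic form $f_N(u)=\ip{N\phi(u)}{\phi(u)}$.

\begin{lemma}\label{lem:critical}
Let $N$ be a linear combination of the $P_j$. Then the vectors $\hat x$ are critical points of $f_N$ on the unit sphere, and $f_N$ has the same value at all of them.
\end{lemma}

\begin{proof}
We have $N\phi(\hat x)=\sum_zB_{xz}\phi(\hat z)$ for a matrix $B$ in the Bose-Mesner algebra with zero row sums. The gradient of $f_N$ at $\hat x$ is $4(N\phi(\hat x))\hat x=4\sum_zB_{xz}\w_{xz}\hat z$. By \eqref{eq:rep} this equals $4\nu\hat x$ with $\nu$ independent of $x$, and then $f_N(\hat x)=\nu$.
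\end{proof}

\subsection{Bad primes}\label{sec:bad}
Let $\fp$ be a prime of $K$ above the rational prime $p$. Let $v$ be its valuation, with $v(p)=1$, and let $O$ be its valuation ring. Congruences and units refer to $\fp$ and $O$, and a tilde denotes reduction modulo $\fp$.

We call $\fp$ {\em bad} if $v(2\w_i)<0$ for some $i$. In that case we choose $c\in K$ with $\min_iv(c\w_i)=0$, and put $G=c\,\Omega$. Then $v(c)>v(2)$, and $G$ is a matrix over $O$ whose reduction is nonzero but has zero diagonal. A relation $R_i\ne R_0$ is called {\em far} if $c\w_i$ is a unit, and {\em near} otherwise. For a far relation we have
\begin{equation}\label{eq:far}
v(k_i)=v(\theta_i)+v(c),
\end{equation}
so its valency is divisible by $p$.

\begin{lemma}\label{lem:frob}
Let $p=2$, and let $B$ be a matrix in the Bose-Mesner algebra with entries in $O$. If some eigenvalue of $B$ is a unit, then so is some eigenvalue of $B\circ B$.
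\end{lemma}

\begin{proof}
The matrix $\tilde B$ is not nilpotent, and $\tilde B\circ\tilde B$ is its image under the Frobenius automorphism of the residue field.
\end{proof}

\subsection{Two lemmas on quartic forms}
Consider the closed pointed cone of linear functionals $\ell$ on the real quartic forms in four variables such that $\ell(q^2)\geq0$ for all quadratic forms $q$. The {\em rank} of $\ell$ is the rank of the quadratic form $q\mapsto\ell(q^2)$. Blekherman \cite[Thm.~1.7, Lemma~2.4]{Bl} proved that each extreme ray of this cone is spanned by the evaluation at a point of $\R^4$ or by a functional of rank six.

\begin{lemma}\label{lem:blek}
If $\ell$ lies in this cone and has rank $r\leq5$, then $\ell(f)=\sum_{i=1}^rw_if(y_i)$ for certain unit vectors $y_i$ and numbers $w_i>0$.
\end{lemma}

\begin{proof}
By Blekherman's theorem, $\ell$ is a positive combination of point evaluations. Subtract the largest multiple of one of these for which the difference stays in the cone. This lowers the rank by one, and the result follows by induction.
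\end{proof}

The next lemma is part of Toth's classification \cite{T} of the quadratic harmonic maps from the $3$-sphere to spheres. We include a short proof.

\begin{lemma}\label{lem:toth}
If $P$ is an orthogonal projection of rank four on $\cS$, then $f_P$ is not constant on the unit sphere.
\end{lemma}

\begin{proof}
The $35$-dimensional space of quartic forms is the sum of the inequivalent irreducible $O(4)$-modules $\mathcal H_4$, $|u|^2\mathcal H_2$, and $\R|u|^4$, where $\mathcal H_i$ consists of the harmonic forms of degree $i$. The image of $N\mapsto f_N$ is the submodule spanned by the forms $(u^\top Uu)^2$ with $U\in\cS$. It contains $\mathcal H_4$, because $\operatorname{Re}z^4=(\operatorname{Re}z^2)^2-(\operatorname{Im}z^2)^2$ for $z=u_1+\mathrm iu_2$. It contains the other two summands, because the Laplacian of $(u^\top Uu)^2$ is $8u^\top U^2u$, and in general $U^2$ is not scalar and has nonzero trace. Hence the symmetric operators $N$ for which $f_N$ is constant on the sphere form a space of dimension $45-34=11$.

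View a unit vector $u$ as a quaternion, and let $g_u\in SO(3)$ be the corresponding rotation. As $\tr g_u^\top g_{u'}=4\ip u{u'}^2-1$, the map $\phi(u)\mapsto\frac12g_u$ identifies $\cS$ isometrically with the space of real $3\times3$ matrices. The operators $N:Y\mapsto AY+YB$, with $A$ and $B$ symmetric, form an $11$-dimensional space, and for each of them $f_N=\frac14(\tr A+\tr B)$ on the sphere. So if $f_P$ is constant, then $P$ has this form. Its eigenvalues are the sums of an eigenvalue of $A$ and one of $B$. Only two values occur, so $A$ or $B$ is scalar. But then the rank of $P$ is divisible by three.
\end{proof}

\section{The relevant association schemes}\label{sec:examples}

\subsection{The Petersen graph}
The scheme of the Petersen graph is the Johnson scheme $J(5,2)$. It has multiplicities $1,4,5$. It is the only primitive scheme with $n=10$ and $d=2$, as the Petersen graph and its complement are the only primitive strongly regular graphs on ten vertices.

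\subsection{Three families on the torus}\label{sec:torus}
Let $T=(\R/2\pi\Z)^2$. Let $C_4$ be the group generated by $\rho:(a,b)\mapsto(-b,a)$, and let $D_8$ be the dihedral group of order eight generated by $\rho$ and $(a,b)\mapsto(a,-b)$. Let $H$ be one of these groups, and let $Y$ be a finite $H$-invariant subgroup of $T$. We write $\fX(Y,H)$ for the translation scheme on $Y$ in which the relation of $(x,y)$ is given by the $H$-orbit of $y-x$. Its minimal idempotents correspond to the $H$-orbits on the characters of $Y$, with the orbit sizes as multiplicities. It is primitive if and only if $Y$ has no proper nonzero $H$-invariant subgroup; see \cite[\S 2.10]{BCN}.

For an odd prime $p$ we identify the $p$-torsion subgroup of $T$ with $\F_p^2$. We obtain the following primitive schemes with a multiplicity four.
\begin{enumerate}[(a)]
\item For $p\equiv1\pmod4$, the scheme $\fX(Y,C_4)$, where $Y$ is an eigenline of $\rho$ in $\F_p^2$. This is the cyclotomic scheme of valency four on $\F_p$.
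\item For $p\equiv3\pmod4$, the scheme $\fX(\F_p^2,C_4)$. This is the cyclotomic scheme of valency four on $\F_{p^2}$.
\item For every odd prime $p$, the scheme $\fX(\F_p^2,D_8)$. We call it the scheme of the $p\times p$ toroidal grid.
\end{enumerate}
For $p=5$, (a) is the scheme of the complete graph $K_5$. For $p=3$, both (b) and (c) are the Hamming scheme $H(2,3)$. We shall need that the two kinds of orbits cannot be mixed.

\begin{proposition}\label{prop:mix}
Let $p$ be an odd prime. A translation scheme on $\F_p^2$ in which each set $R_i(0)$ is an orbit of $C_4$ or of $D_8$ equals $\fX(\F_p^2,C_4)$ or $\fX(\F_p^2,D_8)$.
\end{proposition}

\begin{proof}
The two orbits of $(a,b)$ differ if and only if $ab(a^2-b^2)\ne0$. Suppose that $R_i(0)$ is the $C_4$-orbit of such an element. Index the characters by the pairs $(g,h)\in\F_p^2$, and let $\zeta=e^{2\pi\mathrm i/p}$. The eigenvalue of $A_i$ on the character $(g,h)$ is
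$$\zeta^{ga+hb}+\zeta^{-ga-hb}+\zeta^{ha-gb}+\zeta^{gb-ha}.$$
Two sums of four $p$-th roots of unity are equal only if they have the same terms. If $gh(g^2-h^2)\ne0$, then $ga+hb$ differs from $\pm(ga-hb)$ and from $\pm(ha+gb)$. So in this case $(g,h)$ and $(g,-h)$ belong to different minimal idempotents. Characters in different $D_8$-orbits also do, because $\fX(\F_p^2,D_8)$ is a fusion of our scheme. Hence $d+1$ is at least the number of $C_4$-orbits, and the scheme is $\fX(\F_p^2,C_4)$.
\end{proof}

\section{Reduction modulo a bad prime}\label{sec:primes}

We return to the primitive scheme $(X,\mathcal R)$ and the idempotent $E$.

\begin{proposition}\label{prop:bad}
There is a bad prime.
\end{proposition}

\begin{proof}
Suppose that all $2\w_i$ are algebraic integers. Let $\Lambda$ be the span of the vectors $\hat x$ over the ring of integers of $K$, and let $u\in\Lambda$ be a unit vector. All Galois conjugates of $\Omega$ are positive semidefinite, so by Cauchy-Schwarz all conjugates of the algebraic integer $2\ip u{\hat x}\in K$ lie in $[-2,2]$. Thus $\Lambda$ has only finitely many unit vectors. The reflections $u\mapsto u-2\ip u{\hat x}\hat x$ permute these vectors, so they generate a finite group. This group is irreducible, because non-orthogonality is a connected relation on $X$. Hence the $\hat x$ lie in a root system of type $A_4$, $B_4$, $D_4$, $F_4$, or $H_4$, with all roots scaled to length one; see \cite[Ch.~2]{H}. Every $\w_i$ with $i\neq0$ is therefore one of
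$$0,\quad\pm\tfrac12,\quad\pm\cos\tfrac\pi4,\quad\pm\cos\tfrac\pi5,\quad\pm\cos\tfrac{2\pi}5.$$

By \eqref{eq:rep}, the projections onto $\hat x^\perp$ of the vectors representing $R_i(x)$ sum to zero. They are vertices of a regular octahedron if $\w_i=\pm\cos\frac\pi4$, and of a regular icosahedron if $\w_i=\pm\cos\frac\pi5$. In either solid, vertices chosen from distinct antipodal pairs are linearly independent over $\mathbb Q$. So in these cases the set of projections is closed under negation. It follows that any edge of $R_i$ can be continued indefinitely to a walk in $R_i$ along a great circle, with constant step $\arccos\w_i$. If the step is $\frac\pi4$, $\frac{3\pi}4$, or $\frac\pi5$, then the walk reaches the antipode of its starting point, contrary to Lemma~\ref{lem:basic}. If $\w_i=-\cos\frac\pi5$, then, as $k_i\geq3$, we have at least two antipodal pairs of the icosahedron, and hence two adjacent vertices. The corresponding roots have cosine $\cos\frac\pi5$, which was just excluded. The same argument for a Galois conjugate of $E$ excludes $\pm\cos\frac{2\pi}5$.

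Thus the vectors $\sqrt2\hat x$ generate a root lattice $A_4$ or $D_4$, and $n\leq10$ or $n\leq12$, respectively. Let $k_\pm$ be the total valency of the relations with cosine $\pm\frac12$. From $\sum_z\w_{xz}=0$ and $\sum_z\w_{xz}^2=\frac n4$ we get $k_+=\frac12(n-6)$ and $k_-=k_++2$. Since nontrivial valencies are at least three, we must have $k_+=3$ and $n=12$, so the lattice is $D_4$. The projections for cosine $\frac12$ are then three vertices of a cube centred at the origin, and these cannot sum to zero.
\end{proof}

The following lemma is the main new step. Its first paragraph uses an idea of Hanaki and Ponomarenko \cite{HP}.

\begin{lemma}\label{lem:grid}
Let $\fp$ be a bad prime. Then $\theta_i$ is a unit for some far relation $R_i$. Moreover, the total valency of the near relations is $2(t-1)$ for a positive integer $t$ such that
$$t\mid n,\qquad t^2\leq n,\qquad n\equiv2t-1\pmod p.$$
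\end{lemma}

\begin{proof}
The rows of $\tilde G$ are nonzero. Those of a pair $(x,y)\in R_h$ are proportional if and only if there is a unit $\xi$ such that $c\w_i\equiv\xi c\w_j$ whenever $p^h_{ij}>0$. So proportionality is an equivalence relation and a union of relations. It fails for a far pair, because then $\tilde G_{xx}=0\ne\tilde G_{yx}$. By primitivity, no two rows of $\tilde G$ are proportional.

Note that $\sum_{i\ne0}\theta_i=-1$. If there are no near relations, then the lemma holds with $t=1$, by \eqref{eq:far}. So assume that the union $\Gamma$ of the near relations is nonempty. It is a connected regular graph. Let $\theta$ be its eigenvalue on $E$.

Identify each vertex with the image of its basis vector in $K^X/\ker G$. Let $L$ be the $O$-span of $X$, which is free of rank four. The matrix $G$ defines a bilinear form $\beta$ on $L$. As $v(c)>v(2)$, the quadratic form $q(u)=\frac12\beta(u,u)$ has values in $O$, and $q(x)\equiv0$ for $x\in X$. Let $\tilde L$ be the reduction of $L$, with scalars extended to the algebraic closure of the residue field. By the first paragraph, any two vertices are linearly independent modulo the radical of $\tilde\beta$. An edge of $\Gamma$ thus spans a two-dimensional totally isotropic subspace of the quotient by the radical. This quotient has dimension at least four, so $\tilde\beta$ is nondegenerate.

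Consequently $\tilde q=0$ is a smooth quadric surface, also when $p=2$, and the vertices are distinct points on it. Call the lines of its two rulings horizontal and vertical. Two vertices are adjacent in $\Gamma$ if and only if they lie on a common line of the quadric. Suppose that the horizontal and the vertical line through $x$ contain $t$ and $t'$ vertices, respectively. Then $\Gamma$ has valency $t+t'-2$. Adjacent vertices share a line, so they have the same pair $(t,t')$, and hence this pair does not depend on $x$. Horizontal edges lie in $t-2$ triangles and vertical edges in $t'-2$ triangles. If $t\ne t'$, then the equivalence relations defined by the two rulings are therefore unions of relations, which contradicts primitivity. So $t=t'\geq2$. The horizontal lines partition $X$, and the vertices of a vertical line lie on $t$ of them. This gives $t\mid n$ and $t^2\leq n$. The congruence follows from \eqref{eq:far}.

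Let $s,s'\in L$ be the sums of the vertices on the horizontal and on the vertical line through $x$. Then $s+s'=(\theta+2)x$. The two lines are two-dimensional subspaces of $\tilde L$ that meet in $\langle\tilde x\rangle$, so $\tilde s\in\langle\tilde x\rangle$. This holds for each of the $t\geq2$ vertices on the horizontal line, so $\tilde s=0$. Likewise $\tilde s'=0$, and hence $\theta\equiv-2$. The sum of the $\theta_i$ over the far relations is thus $-1-\theta\equiv1$, and one of them is a unit.
\end{proof}

We now compare this with the eigenvalues on the constituents.

\begin{lemma}\label{lem:alpha}
Let $\fp$ be a bad prime.
\begin{enumerate}[{\em (i)}]
\item There is a $j\in\mathcal J$ with $v(\alpha_j)\leq-v(c)<0$.
\item If $p=2$ and $v(\alpha_j)\geq-2$ for all $j\in\mathcal J$, then $v(\alpha_j/m_j)=-4$ for some $j\in\mathcal J$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:grid} and \eqref{eq:far}, there is a far relation $R_i$ with $v(k_i)=v(c)$. By \eqref{eq:square},
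$$k_i(\w_i^2-\tfrac14)=\sum_{j\in\mathcal J}\alpha_j\,k_i\w_i(j).$$
The left side has valuation $-v(c)$, because $v(\w_i^2)=-2v(c)<v(\frac14)$. The numbers $k_i\w_i(j)$ are algebraic integers, and (i) follows.

In (ii), $n$ is odd by Lemma~\ref{lem:grid}, and $v(c)\leq2$ by (i). The eigenvalue $cn/4$ of $G$ lies in $O$. So $v(c)=2$, and this eigenvalue is a unit. The nonzero eigenvalues of $G\circ G=c^2\Phi+\frac14c^2J$ are $c^2n/4$ and the numbers $c^2n\alpha_j/m_j$. The first is not a unit, so one of the others is, by Lemma~\ref{lem:frob}.
\end{proof}

\begin{proposition}\label{prop:light}
If $E$ is a light tail, then $(X,\mathcal R)$ is the scheme of $K_5$.
\end{proposition}

\begin{proof}
The only constituent $E_j$ has $\alpha_j=\frac34$. Take a bad prime. Lemma~\ref{lem:alpha} gives first $p=2$ and then $v(m_j)=2$. As $m_j\leq9$, we have $m_j=4$. So the matrices $\hat x\hat x^\top$ span a space of dimension five.

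Take coordinates with respect to a basis of $\R^4$ consisting of four of the $\hat x$. The matrices of these four vectors span the diagonal matrices. Hence the off-diagonal parts of the matrices $\hat y\hat y^\top$ of the remaining vectors are proportional, and they are nonzero by Lemma~\ref{lem:basic}. So the remaining vectors all have the same support. It consists of all four coordinates, because $\sum_z\hat z=0$. A vector $\hat y$ with full support is determined up to a scalar by the line spanned by the off-diagonal part of $\hat y\hat y^\top$. Therefore $n=5$, and $d=1$.
\end{proof}

\section{Idempotents with two constituents}\label{sec:two}

\subsection{Type $(4,4)$}
We first place the vertices on a torus and determine the constituents.

\begin{lemma}\label{lem:torus}
Let $E$ have type $(4,4)$. Then $X$ can be identified with a subset of $T$, and $\R^4$ with $\mathbb C^2$, in such a way that
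$$(a,b)\mapsto\tfrac1{\sqrt2}(e^{\mathrm ia},e^{\mathrm ib})\qquad\text{and}\qquad(a,b)\mapsto\tfrac1{\sqrt2}(e^{\mathrm i(a+b)},e^{\mathrm i(a-b)})$$
are the spherical representations for $E$ and for one of the constituents, respectively.
\end{lemma}

\begin{proof}
(1) {\em The torus.} Let $Q\in\cS$ be a unit vector orthogonal to the images of $P_1$ and $P_2$. Then $\hat x^\top Q\hat x=0$ for all $x$. Let $\kappa$ be the linear map from operators on $\cS$ to $4\times4$ matrices that sends the operator $Y\mapsto\ip{U'}YU$ to $UU'$. The matrix $\kappa(\mathrm{id})$ commutes with $O(4)$, so it is scalar. For $j=1,2$, the row sums of $E_j$ vanish, and hence
$$\kappa(\Psi E_j\Psi^\top)=\sum_{y,z}(E_j)_{yz}\phi(\hat y)\phi(\hat z)=\sum_{y,z}(E_j)_{yz}\w_{yz}\,\hat y\hat z^\top.$$
This is scalar by \eqref{eq:rep}. So $Q^2=\kappa(\mathrm{id}-P_1-P_2)$ is scalar. As $\tr Q=0$, we can identify $\R^4$ with $\mathbb C^2$ such that the quadratic form of $Q$ is a multiple of $|z_1|^2-|z_2|^2$. This gives the first representation.

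(2) {\em The moments.} For $w\in\Z^2$ let $\chi_w(a,b)=e^{\mathrm i(w_1(a+b)+w_2(a-b))}$, and let $\mu(w)$ be the average of $\chi_w$ over $X$. Note that $\mu(-w)=\overline{\mu(w)}$. The set $\mathcal I=\{-1,0,1\}^2\setminus\{0\}$ consists of four {\em corners} $(\pm1,\pm1)$ and four {\em sides}. Put $\gamma_r=\sqrt{3/4}$ for a corner $r$, and $\gamma_r=\sqrt{3/2}$ for a side $r$.

The forms $\frac12z_1^2$, $\frac12z_2^2$, $\frac1{\sqrt2}z_1z_2$, $\frac1{\sqrt2}z_1\bar z_2$ and their conjugates give an orthonormal basis of the complexification of $Q^\perp$. On the torus they are the functions $\gamma_r\chi_r/\sqrt{12}$ $(r\in\mathcal I)$. As $\sum_x\phi(\hat x)=0$, it follows that $\mu(r)=0$ for $r\in\mathcal I$. By \eqref{eq:M}, the Hermitian matrix
$$H=\big(\gamma_r\gamma_{r'}\,\mu(r-r')\big)_{r,r'\in\mathcal I}$$
has the positive eigenvalues $\lambda_1$ and $\lambda_2$, each four times, and $\lambda_1+\lambda_2=\frac94$. So the square of $N=H-\frac98I$ is scalar.

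The diagonal entries of $N$ are $\frac38$ at the sides and $-\frac38$ at the corners. An off-diagonal entry $N_{rr'}$ is zero unless $r$ and $r'$ differ by $2$ in some coordinate. The entry of $N^2$ in position $((1,0),(-1,0))$ is therefore $\frac98\mu(2,0)$. So $\mu(2,0)=0$, and likewise $\mu(0,2)=0$. Given this, the entries of $N^2$ in the positions
$$((1,1),(-1,-1)),\qquad((1,0),(0,1)),\qquad((1,1),(1,-1))$$
are nonzero multiples of
$$\mu(2,2),\qquad\mu(2,1)\mu(-1,-2),\qquad\mu(2,1)\mu(-2,1),$$
respectively. These vanish, and so do their images under the symmetries of the square. Hence the nonzero $w\in\{-2,\dots,2\}^2$ with $\mu(w)\ne0$ all lie in $\{\pm(2,1),\pm(1,-2)\}$ or all lie in $\{\pm(1,2),\pm(2,-1)\}$. Let $W$ contain one element from each pair $\pm w$ of them. Then $W$ is linearly independent and $|W|\leq2$.

(3) {\em The set $W$ is empty.} For $u,u'$ on the torus we have $\ip{\phi(u)}{\phi(u')}=\frac1{12}\sum_r\gamma_r^2\chi_r(u)\overline{\chi_r(u')}$. By squaring this and averaging over $u'\in X$, we see that on the torus $f_M$ is a constant plus
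$$f=\sum_{w\in W}c_w\operatorname{Re}\big(\overline{\mu(w)}\chi_w\big),\qquad\text{with all }c_w>0.$$
By Lemma~\ref{lem:critical}, each $x\in X$ is a critical point of $f$. Since $W$ is linearly independent, it follows that $\overline{\mu(w)}\chi_w(x)$ is real for each $w\in W$, say equal to $\epsilon_w(x)|\mu(w)|$ with $\epsilon_w(x)=\pm1$.

Suppose that $W\ne\emptyset$. By Lemma~\ref{lem:critical}, $f(x)=\sum_wc_w|\mu(w)|\epsilon_w(x)$ is constant on $X$, so it equals its average $\sum_wc_w|\mu(w)|^2>0$. A positive value of a signed sum of at most two given positive numbers determines the signs. So $\chi_w$ is constant on $X$ for $w\in W$. But $w=r-r'$ for distinct $r,r'\in\mathcal I$. Then $\chi_r$ and $\chi_{r'}$ are proportional on $X$, and $H$ is singular, which is a contradiction.

Thus $H$ is diagonal, and the four sides span an eigenspace of $M$. This eigenspace is the image of $P_1$ or $P_2$, which gives the second representation.
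\end{proof}

\begin{proposition}\label{prop:44}
If $E$ has type $(4,4)$, then $(X,\mathcal R)$ belongs to one of the three families in Section~\ref{sec:torus}.
\end{proposition}

\begin{proof}
Fix $i\ne0$ and $x\in X$, and let $\Delta=R_i(x)-x\subset T$. The cosines of the two representations in Lemma~\ref{lem:torus} show that $\cos a+\cos b$ and $\cos a\cos b$ are constant for $(a,b)\in\Delta$. So $\Delta$ lies in a single $D_8$-orbit. The first equation of \eqref{eq:rep}, applied to both representations, shows that each of the functions
\begin{equation}\label{eq:six}
\sin a,\quad\sin b,\quad\cos a-\cos b,\quad\sin a\cos b,\quad\cos a\sin b,\quad\sin a\sin b
\end{equation}
has sum zero over $\Delta$.

We claim that $\Delta$ is an orbit of $C_4$ or of $D_8$. As $k_i\geq3$, the $D_8$-orbit containing $\Delta$ has size four or eight. If it has size four, then it is a $C_4$-orbit on which $(\sin a,\sin b)$ is nowhere zero and has sum zero. So $\Delta$ cannot miss exactly one element, and $\Delta$ is the whole orbit.

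If the orbit has size eight, let $(a_0,b_0)$ be one of its elements. Then $\sin a_0\sin b_0\ne0$ and $\cos a_0\ne\cos b_0$. Let $A$ and $B$ be the sets of pairs of signs $(\epsilon,\epsilon')$ such that $(\epsilon a_0,\epsilon'b_0)\in\Delta$ and $(\epsilon b_0,\epsilon'a_0)\in\Delta$, respectively. The first and fourth functions in \eqref{eq:six} give $\sum_A\epsilon=\sum_B\epsilon=0$. The second and fifth give the same for $\epsilon'$, and the third gives $|A|=|B|$. So either $\Delta$ is the whole orbit, or $A$ and $B$ each consist of two opposite pairs. In the latter case the sixth function gives $\sum_A\epsilon\epsilon'=-\sum_B\epsilon\epsilon'$, which says that $\Delta$ is a $C_4$-orbit. This proves the claim.

If $y=x+\delta\in R_i(x)$, then $R_i(y)-y$ is an orbit of size $k_i$ containing $-\delta$, so it equals $\Delta$. As $R_i$ is connected, $\Delta$ does not depend on $x$. After a translation we may assume that $0\in X$. Then $X$ is a subgroup of $T$, the scheme is a translation scheme, and each $R_i(0)$ with $i\ne0$ generates $X$. By considering an element of prime order $p$, we see that $X\subseteq\F_p^2$. Here $p$ is odd, because $n\geq5$.

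If $n=p$, then $X$ is an eigenline of $\rho$, so $p\equiv1\pmod4$. A $D_8$-orbit of size eight spans $\F_p^2$, so all nontrivial valencies are four, and we have family (a). If $n=p^2$, then Proposition~\ref{prop:mix} and primitivity give family (b) or (c).
\end{proof}

\subsection{Type $(4,5)$ and the Petersen graph}
If $E$ has type $(4,5)$, then $n\geq10$, $P_1+P_2=\mathrm{id}$, and $4\lambda_1+5\lambda_2=9$.

\begin{proposition}\label{prop:petersen}
If $E$ has type $(4,5)$ and $\lambda_1\ne\lambda_2$, then $(X,\mathcal R)$ is the scheme of the Petersen graph.
\end{proposition}

\begin{proof}
We have $1-\lambda_2=\frac49(\lambda_1-\lambda_2)\ne0$. For a quartic form $f$, let $\int f$ be its average over the unit sphere, and define
$$\ell(f)=\frac1{1-\lambda_2}\Big(\frac1n\sum_{x\in X}f(\hat x)-\lambda_2\int f\Big).$$
Let $q(u)=\xi|u|^2+u^\top Uu$ with $\xi\in\R$ and $U\in\cS$. The average of $q^2$ is $\xi^2+\frac1{12}\ip{MU}U$ over $X$, and $\xi^2+\frac1{12}\ip UU$ over the sphere. Hence
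\begin{equation}\label{eq:ell}
\ell(q^2)=\xi^2+\tfrac3{16}\ip{P_1U}U.
\end{equation}
By Lemma~\ref{lem:blek}, $\ell(f)=\sum_{i=1}^5w_if(y_i)$, where $\sum_iw_i=\ell(|u|^4)=1$.

Consider the operator $Y\mapsto\sum_iw_i(y_i^\top Yy_i)y_iy_i^\top$ on symmetric matrices. By \eqref{eq:ell}, it has eigenvalue $\frac14$ on $I$ and eigenvalue $\frac3{16}$ on the image of $P_1$. So the Gram matrix of the five matrices $\sqrt{w_i}\,y_iy_i^\top$ has eigenvalue $\frac14$ on the unit vector $g=(\sqrt{w_i})_i$ and eigenvalue $\frac3{16}$ on $g^\perp$. It therefore equals $\frac3{16}I+\frac1{16}gg^\top$, and its diagonal gives $w_i=\frac15$. Now $\sum_iy_iy_i^\top=\frac54I$, so the Gram matrix of the $y_i$ is $\frac54(I-ee^\top)$ for a unit vector $e$, and all $e_i^2=\frac15$. After changing signs, we may assume that $\sum_iy_i=0$.

The coordinates $u_i=\ip{y_i}u$ now identify $\R^4$, up to scale, with the hyperplane $\sum_iu_i=0$ in $\R^5$. Applying \eqref{eq:ell} to the form $\ip{\cdot}u^2$ gives
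$$\tfrac15\sum_{i=1}^5u_i^4=\tfrac1{16}+\tfrac3{16}f_{P_1}(u)\qquad\text{for }|u|=1.$$
By Lemma~\ref{lem:critical}, the $\hat x$ are thus critical points of $\sum_iu_i^4/(\sum_iu_i^2)^2$ on this hyperplane, all with the same critical value.

By the method of Lagrange multipliers, the coordinates of a critical point are roots of one cubic polynomial without quadratic term. So they take two distinct values, or three distinct values with sum zero. Up to scaling and permutation, the critical points are therefore
$$(4,-1,-1,-1,-1),\quad(3,3,-2,-2,-2),\quad(1,-1,0,0,0),\quad(1,1,-1,-1,0).$$
The critical values $\frac{13}{20},\frac7{30},\frac12,\frac14$ are distinct, and the four classes consist of $5$, $10$, $10$, and $15$ lines through the origin. Two distinct lines of the last class are orthogonal if and only if they have their zero coordinate in the same position, so each is orthogonal to just two others. If $X$ were in this class, then cosine $0$ could not occur by Lemma~\ref{lem:basic}, and we would have $n\leq5$. We conclude that $n=10$. The multiplicities are then $1,4,5$, so $d=2$.
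\end{proof}

\subsection{Non-existence in the remaining case}
We now assume that $E$ has type $(4,5)$ and $\lambda_1=\lambda_2=1$, that is,
$$\alpha_1=\tfrac13,\qquad\alpha_2=\tfrac5{12}.$$

\begin{lemma}\label{lem:28}
In this case $n\geq28$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:alpha}(i), each bad prime lies above $2$ or $3$. Part (ii) excludes $2$, because $\alpha_j/m_j=\frac1{12}$. So $B=2\Omega$ is integral at the primes above $2$. Its eigenvalue $n/2$ is therefore an integer. The eigenvalues $n$, $n/3$, and $0$ of $B\circ B=4\Phi+J$ are then not units at these primes, and Lemma~\ref{lem:frob} gives $4\mid n$.

Suppose that $n<28$, so that $n\in\{12,16,20,24\}$. By Proposition~\ref{prop:bad} there is a bad prime above $3$, and we apply Lemma~\ref{lem:grid} to it. We have $t\leq4$. The value $t=2$ is excluded by Lemma~\ref{lem:basic}, and $t=3$ would give both $3\mid n$ and $n\equiv2\pmod3$. So $t\in\{1,4\}$. Then $n\equiv1\pmod3$, and $n=16$.

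By Lemma~\ref{lem:basic}, the multiplicities are $1,4,5,6$, and $d=3$. As they are distinct, all eigenvalues are integers. If $t=1$, then the three nontrivial valencies are multiples of three with sum $15$. If $t=4$, then the near valencies have sum $6$, and the far ones are multiples of three with sum $9$. In both cases some $k_i$ equals $3$. The trace of $A_i^2$ now gives integers $\eta_1,\eta_2,\eta_3$ with
$$9+4\eta_1^2+5\eta_2^2+6\eta_3^2=48.$$
Here $\eta_2$ is odd, so $\eta_2=\pm1$ and $2\eta_1^2+3\eta_3^2=17$. This has no solution in integers.
\end{proof}

\begin{proposition}\label{prop:non}
The idempotent $E$ cannot have type $(4,5)$ with $\lambda_1=\lambda_2$.
\end{proposition}

\begin{proof}
Suppose that it does. We regard $X$ as a set of $n\geq28$ points of complex projective $3$-space. The quartic form $S=f_{P_1}-\frac13|u|^4$ is nonzero by Lemma~\ref{lem:toth}. As $f_{P_1}(\hat x)=\alpha_1=\frac13$, Lemma~\ref{lem:critical} shows that every point of $X$ is a singular point of the surface $S=0$.

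(1) {\em Every plane misses at least seven points of $X$, and every quadric misses at least three.} Restriction to $X$ maps the linear forms isomorphically onto the image of $E$, and the quadratic forms isomorphically onto the image of $E_0+E_1+E_2$. A function $f$ in the image of an orthogonal projection with constant diagonal $m/n$ satisfies $|f(x)|^2\leq\frac mn\sum_z|f(z)|^2$ for all $x$. So if $f\ne0$, then its support has at least $n/m$ elements. Take $m=4$ and $m=10$.

(2) {\em The factors of $S$.} If $S=qq'$ with quadratic forms $q,q'$ and $q'$ irreducible, then at most one singular point of $S$ is off the quadric $q=0$. If $S=l^2q$ with $l$ linear, then the singular locus lies in a union of two planes. Both contradict (1). So $S$ is irreducible, or the product of a linear form and an irreducible cubic, or the product of four pairwise independent linear forms.

In particular, $S$ is squarefree. A general plane section is thus a reduced quartic curve, which has at most six singular points. If $S$ is irreducible, then so is this section, and it has at most three. The curves in the singular locus of $S$ therefore have total degree at most six, and at most three if $S$ is irreducible.

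(3) {\em No line contains four points of $X$.} The partial derivatives of $S$ are cubics, so they vanish on any such line. Hence there are at most six such lines. Three vertices are collinear if and only if their Gram determinant vanishes. So the number of vertices on the line through $x$ and $y$ depends only on the relation containing $(x,y)$, and all vertices lie on the same number of such lines. This number is not one, by primitivity. If it were at least two, then $n\leq\binom62=15$. So it is zero.

(4) {\em The form $S$ is irreducible, and it is singular along an irreducible curve $C$ of degree $e\in\{2,3\}$.} Two general linear combinations of the partial derivatives of $S$ have no common factor, so they define a curve of degree nine that contains $X$. As $n>27$, some irreducible component $C$ of this curve, of degree $e$ say, contains more than $3e$ points of $X$. By B\'ezout's theorem, all partial derivatives vanish on $C$. By (3) we have $e\geq2$, so $S$ is not a product of linear forms.

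The singular locus of an irreducible cubic surface is a line or consists of at most four points; see \cite[\S 9.2]{D}. So if $S$ were the product of a linear form and an irreducible cubic, then by (3) some plane would miss at most four points of $X$, contrary to (1). Hence $S$ is irreducible, and $e\leq3$.

(5) {\em Projection from a vertex.} The curve $C$ is planar or a twisted cubic, so it lies on a quadric. By (1) we can choose $y\in X$ off $C$, and off the plane of $C$ if $C$ is planar. The cone over $C$ with vertex $y$ is then defined by an irreducible form $h$ of degree $e$. Choose coordinates with $y=(1:0:0:0)$, and write
$$S=u_0^2q_2+u_0q_3+q_4,$$
where $q_i$ is a form of degree $i$ in $u_1,u_2,u_3$. Let $S_0=\partial S/\partial u_0=2u_0q_2+q_3$. If $q_2=0$, then $q_3$ and $q_4$ vanish on $C$, so $h$ divides $S$, which is impossible. Thus $q_2\ne0$.

The form
$$D=q_3^2-4q_2q_4=S_0^2-4q_2S$$
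is singular at all singular points of $S$. It does not involve $u_0$, so it is singular along the whole cone, and $D=h^2D'$ for a form $D'$ in $u_1,u_2,u_3$ of degree $6-2e$. If $D$ were a square (possibly zero), then $4q_2S$ would be a product of two cubics, contradicting the irreducibility of $S$. So $e=2$, and $D'$ is a quadratic form of rank at least two. The singular points of $D'$ then lie on one line through $y$. Every point of $X$ off the quadric $h=0$ is a singular point of $D'$ other than $y$. By (3) there are at most two such points, and this contradicts (1).
\end{proof}

\section{Primitive association schemes with a multiplicity four}\label{sec:main}

The preceding sections add up to the classification.

\begin{theorem}\label{thm:main}
A symmetric association scheme is primitive and has a multiplicity four if and only if it is isomorphic to one of the following:
\begin{enumerate}[{\em (i)}]
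\item the scheme of the Petersen graph,
\item the cyclotomic scheme of valency four on $\F_p$, for a prime $p\equiv1\pmod4$,
\item the cyclotomic scheme of valency four on $\F_{p^2}$, for a prime $p\equiv3\pmod4$,
\item the scheme $\fX(\F_p^2,D_8)$ of the $p\times p$ toroidal grid, for an odd prime $p$.
\end{enumerate}
In particular, every such scheme is Schurian.
\end{theorem}

\begin{proof}
We saw in Section~\ref{sec:examples} that the listed schemes are primitive and have a multiplicity four, and each consists of the orbitals of a permutation group. Conversely, let $E$ be a minimal idempotent with multiplicity four in a primitive scheme. If $E$ is a light tail, then Proposition~\ref{prop:light} gives (ii) with $p=5$. If $E$ has type $(4,4)$, then Proposition~\ref{prop:44} gives (ii), (iii), or (iv). If $E$ has type $(4,5)$, then Propositions~\ref{prop:petersen} and~\ref{prop:non} give (i).
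\end{proof}

Finally, we answer the primitive case of the question of Bannai and Zhao \cite{BZ}.

\begin{corollary}
The primitive $Q$-polynomial association schemes with first multiplicity four are the scheme of $K_5$, the Hamming scheme $H(2,3)$, and the Johnson scheme $J(5,2)$.
\end{corollary}

\begin{proof}
These three schemes are primitive and have $d\leq2$, so they are $Q$-polynomial with respect to each nontrivial minimal idempotent. Conversely, let the scheme be $Q$-polynomial with respect to $E$. By the proof of Theorem~\ref{thm:main}, we may assume that $E$ has type $(4,4)$. The $Q$-polynomial property allows only one constituent other than $E$, so $E$ is a constituent.

As in Proposition~\ref{prop:44}, we view $X$ as a subgroup of $T$. Its character $e^{\mathrm ia}$ lies in the span of the characters $\chi_r$ $(r\in\mathcal I)$, so it equals one of them. That is, $a$ coincides on $X$ with one of $\pm2a$, $\pm2b$, $\pm a\pm b$. If $X=\F_p^2$, then this forces $p=3$. Otherwise $p\equiv1\pmod4$, and $X$ is a line $b=\iota a$ with $\iota^2=-1$, and it forces $p=5$.
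\end{proof}

\end{document}
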